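\documentclass{amsart}
\usepackage{amssymb}

\title{Representation of Units by Binary Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OS}{\mathcal{O}_S}

\begin{document}

\begin{abstract}
Let $F$ be a binary form of degree $n\ge 3$ over the $S$-integers of a number field. We show that if the prime-to-$S$ part of its discriminant is large, then $F$ represents $S$-units at most $2n+C$ times, up to proportionality. The constant $C$ is absolute, so the bound depends neither on the field nor on $S$. It is sharp apart from the value of $C$, since $2n+2$ solutions occur for arbitrarily large discriminants. The one arithmetic input is the Lang--Vojta statement on integral points, which follows from the recently announced proof of Vojta's conjecture. The rest is unconditional: we prove that every family of such equations with more than $2n+C$ solutions is of log general type.
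\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Let $K$ be a number field, $S$ a finite set of places of $K$ containing the infinite ones, and $\OS$ the ring of $S$-integers. Let $F\in\OS[x,y]$ be a binary form of degree $n\ge3$ and discriminant $D\ne0$. Our subject is the Thue--Mahler equation
\begin{equation}\label{TM}
F(x,y)\in\OS^{*},\qquad x,y\in\OS .
\end{equation}
Proportional solutions are counted once. When $\OS=\mathbb{Z}$, this is the Thue equation $F(x,y)=\pm1$. We measure the discriminant by $|D|_S=\#(\OS/D\OS)$.

The form
\begin{equation}\label{ex1}
(x-y)(x-2y)\cdots(x-ny)+2^m(x+y)(x+2y)\cdots(x+ny)
\end{equation}
has the $2n$ solutions $(\pm1,1),\dots,(\pm n,1)$ as soon as $S$ contains the primes up to $2n$. One might expect that more primes, or a larger field, would allow many more. Indeed, any given form acquires arbitrarily many solutions as $S$ grows. We will see that for forms of large discriminant this is not so, and that \eqref{ex1} is extremal up to an additive constant.

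A \emph{model} of an affine variety $Z$ is a smooth projective variety $X$ with a simple normal crossing divisor $B$ and a proper birational morphism $X\setminus B\to Z$. The variety $Z$ is \emph{of log general type} if $K_X+B$ is big. We use the following statement of Lang and Vojta.

\medskip
\noindent\textbf{(LV)} \emph{On a geometrically irreducible affine variety of positive dimension and of log general type over a number field, the $S$-integral points are not Zariski dense, for any finite $S$.}
\medskip

This is a standard consequence of Vojta's height inequality \cite[Conjecture 3.4.3]{Voj}, a proof of which was announced in December 2026 \cite{OAI}. We have not checked that proof, so we keep (LV) visible as a hypothesis.

\begin{thm}\label{main}
Assume \textup{(LV)}. There is an absolute constant $C$ with the following property. For every $n\ge3$, every number field $K$ and every $S$, there is a number $D_0=D_0(n,K,S)$ such that equation \eqref{TM} has at most $2n+C$ solutions whenever $|D|_S>D_0$.
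\end{thm}

The form need not be irreducible. By the theorem of Birch and Merriman \cite{BM}, the forms with $|D|_S\le D_0$ fall into finitely many classes under $GL_2(\OS)$ and multiplication by units. The bound is sharp apart from the value of $C$.

\begin{prop}\label{lower}
Let $n\ge3$. For $K=\Q$ and suitable $S$, there are forms with $|D|_S$ arbitrarily large for which \eqref{TM} has at least $2n$ solutions. For suitable $K$, with $S$ the set of infinite places, there are such forms with at least $2n+2$ solutions.
\end{prop}

Our $D_0$ is ineffective and our $C$ is very large. We do not know whether $C=2$ is admissible.

Theorem \ref{main} rests on two unconditional results. In Section \ref{EF} we define an affine moduli space of forms of degree $n$ with $N$ marked solutions. Its irreducible subvarieties that are not entirely degenerate are called \emph{families}.

\begin{thm}\label{geom}
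If $N>2n+C$, then every family of positive dimension is of log general type.
\end{thm}

\begin{thm}\label{laurent}
Let $R=\C[t,t^{-1}]$, and let $F\in R[x,y]$ be a binary form of degree $n\ge3$ with nonzero discriminant. Let $P_1,\dots,P_N\in R^2$ be pairwise non-proportional, with $F(P_i)\in R^*$. If $N>2n+C$, then all cross-ratios formed from the $P_i$ and the roots of $F$ are constant.
\end{thm}

Mahler \cite{Mah} proved in 1933 that \eqref{TM} has finitely many solutions over $\Q$. The first bound independent of the coefficients of $F$ is due to Evertse \cite{Ev84}, who later \cite{Ev97} obtained $(5\cdot10^6\,n)^{|S|}$ for irreducible forms. For the Thue equation over $\mathbb{Z}$, Bombieri and Schmidt \cite{BS} proved a bound linear in $n$.

Smaller bounds over $\mathbb{Z}$ are known when the discriminant is large; see Stewart \cite{Ste} and Gy\H{o}ry \cite{Gyo}. Akhtari \cite{Akh} proved the bound $11n-2$ for $F(x,y)=\pm1$, and her paper is our starting point. Chudnovsky \cite{Chu} recently treated the same equation under the $abc$ inequality for number fields of bounded degree. Evertse and Gy\H{o}ry \cite{EG} showed that among forms with a \emph{fixed} splitting field, only finitely many classes have more than two solutions to \eqref{TM}.

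The idea of deducing uniform bounds from statements like (LV) comes from Caporaso, Harris and Mazur \cite{CHM}, and for integral points from Abramovich \cite{Abr}. Their arguments give no value for the bound, because the exceptional sets are not known. Theorem \ref{geom} says that in our problem there is no exceptional set of positive dimension once $N>2n+C$.

The classical method attaches each solution to a root of $F$ at a place of $S$, so its bounds grow with $|S|$. We use a logarithmic $2$-form attached to a triple of solutions to show that only families parametrized by $\Gm$ matter. Such a family has two places at infinity, and this is the source of the coefficient $2$.

\section{Forms with Many Solutions}\label{Many}

\begin{proof}[Proof of Proposition \ref{lower}]
Over $\Q$ we use \eqref{ex1}, and put $t=2^m$. For the second assertion, let $K$ contain the roots of unity of order $n(n-1)$ and a unit $\varepsilon$ of infinite order. Put $t=\varepsilon^m$ with $m\ge1$, and
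\[
F(x,y)=x^n-t^{n-1}xy^{n-1}-y^n .
\]
This form takes unit values at the $2n+2$ points
\[
(1,0),\quad(0,1),\quad(-t^{1-n},1),\quad(\zeta,1)\ \ (\zeta^n=1),\quad(\zeta t,1)\ \ (\zeta^{n-1}=1).
\]
In both examples the discriminant is a nonconstant polynomial in $t$ with nonzero constant term. Let $t_0\ne0$ be one of its roots. If $|D|_S$ stayed bounded, then all the numbers $t$ and $t-t_0$ with $D\neq 0$ would lie in one finitely generated multiplicative group. This contradicts the finiteness theorem for unit equations.
\end{proof}

\section{Equivalent Forms}\label{EF}

Write $[P,Q]$ for the determinant of two vectors. For vectors $P_i=(x_i,y_i)$ put $\Delta_{ij}=[P_i,P_j]$.

Fix $n\ge3$ and $N\ge n+2$. Let $\mathcal U$ be the variety of tuples $(F,P_1,\dots,P_N)$ such that
\[
F=x^n+a_2x^{n-2}y^2+\dots+a_ny^n,\qquad P_1=(1,0),\qquad y_2=1,\qquad F(P_i)=1,
\]
with $D\ne0$ and $\Delta_{ij}\ne0$ for $i\ne j$. We map $\mathcal U$ to an affine space by all the functions
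\begin{equation}\label{coord}
x_i\qquad\text{and}\qquad a_j\,y_{i_1}\cdots y_{i_j}.
\end{equation}
Since $y_2=1$ and the $a_j$ do not all vanish, this map is a locally closed immersion. Let $\mathcal M$ be the closure of $\mathcal U$ in the affine space. A \emph{family} is an irreducible closed subvariety $Z$ of $\mathcal M_{\C}$ that meets $\mathcal U$. We write $A$ for its coordinate ring and $L$ for its function field. The generic point of $Z$ is a tuple $(F,P_1,\dots,P_N)$ over $L$.

\begin{lemma}\label{gen}
The field $L$ is generated over $\C$ by the ratios $\Delta_{ik}/\Delta_{jk}$.
\end{lemma}
\begin{proof}
The field they generate contains every ratio $\Delta_{ij}/\Delta_{kl}$, and hence the coordinates of each $P_i$ in the basis $P_1,P_2$. By interpolation it contains the coefficients of $F(uP_1+wP_2)=F(u+x_2w,w)$. The coefficient of $u^{n-1}w$ is $nx_2$. So the field contains $x_2$, and then all the $x_i$, $y_i$ and $a_j$.
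\end{proof}

\begin{lemma}\label{model}
Let $\Lambda$ be a principal ideal domain containing $A$. After rescaling the variable $y$, the form $F$ and the vectors $P_i$ are defined over $\Lambda$. If then $\varpi$ is a prime of $\Lambda$ and $\varpi^m\mid\Delta_{ij}$ with $m\geq 1$, there is $\lambda\in\Lambda$ such that
\begin{equation}\label{cong}
P_i\equiv\lambda P_j\quad\text{and}\quad\lambda^n\equiv1\pmod{\varpi^m}.
\end{equation}
\end{lemma}
\begin{proof}
Let $c$ generate the fractional ideal $(y_2,\dots,y_N)$. Replace $y_i$ by $y_i/c$ and $a_j$ by $a_jc^j$. The latter is a $\Lambda$-linear combination of the functions \eqref{coord}, so it lies in $\Lambda$. Since $F(P_j)=1$, the vector $P_j$ is primitive, and this gives the first congruence. Applying $F$ gives the second.
\end{proof}

The rescaling does not change the ratios of the $\Delta_{ij}$.

\section{Steps of the Proof of Theorem \ref{main}}\label{Steps}

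Theorem \ref{laurent} is proved in Sections \ref{Hei}--\ref{Lay}, and it determines the integer $C\ge2$. In Sections \ref{Log} and \ref{Tri} we prove the following.

\begin{prop}\label{red}
Let $N\ge n+2$. If some family of positive dimension is not of log general type, then some family of dimension one is not of log general type.
\end{prop}

Here we show how these two results give the others.

\begin{proof}[Proof of Theorem \ref{geom}]
Suppose the theorem fails. By Proposition \ref{red} it fails for a curve $Z$. Since $Z$ is affine, its normalization is $\mathbb A^1$ or $\Gm$, and so $A\subset\C[t,t^{-1}]$. By Lemma \ref{model} we may apply Theorem \ref{laurent}. Because $F(P_i)=F(P_j)$, we have
\[
\left(\frac{\Delta_{ik}}{\Delta_{jk}}\right)^n=\prod_{\alpha}\frac{[P_i,P_k]\,[P_j,\alpha]}{[P_j,P_k]\,[P_i,\alpha]},
\]
where $\alpha$ runs over the roots of $F$. Each factor is a cross-ratio, and is therefore constant. By Lemma \ref{gen} we get $L=\C$, a contradiction.
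\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $N=2n+C+1$. Let $K'$ be the number field generated over $K$ by the $n$th roots of all $S$-units. Let $S'$ consist of its places above $S$ and above the prime factors of $n$.

Suppose that \eqref{TM} has solutions $P_1,\dots,P_N$. Multiplying them by $S'$-units, we arrange that $F(P_i)=1$. The coordinates of $P_1$ generate the unit ideal, so a substitution in $SL_2(\mathcal O_{S'})$ makes $P_1=(1,0)$ and $F$ monic. A further substitution $x\mapsto x+by$ removes the coefficient of $x^{n-1}y$. The quantities \eqref{coord} are now $S'$-integers, and they do not change when we rescale $y$ to make $y_2=1$. We obtain an $S'$-integral point of $\mathcal M$ that lies in $\mathcal U$.

There are only finitely many such points. Otherwise a component of their Zariski closure would be a family of positive dimension, defined over $K'$, with dense integral points. This is excluded by Theorem \ref{geom} and (LV).

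Finally, for the original form and solutions consider
\[
I=\frac{D\,[P_1,P_2]^{n(n-1)}}{\bigl(F(P_1)F(P_2)\bigr)^{n-1}} .
\]
This is a nonzero multiple of $D$ in $\OS$. It is unchanged by scaling the $P_i$ and by linear substitutions, so it depends only on the point of $\mathcal U$. Hence $I$ takes finitely many values, and $|D|_S\le|I|_S$ is bounded.
\end{proof}

\section{Heights}\label{Hei}

In Sections \ref{Hei}--\ref{Lay} we keep the notation of Theorem \ref{laurent}, and we call the $P_i$ \emph{solutions}. For nonzero $f\in R$ let $\deg f$ be the number of its zeros in $\C^*$, with multiplicity. Thus $\deg f=\log|f|_0+\log|f|_\infty$, where $\log|\cdot|_v=-\operatorname{ord}_v$. Replacing $t$ by a power of $t$, we may assume that $F$ splits over both completions $\C((t))$ and $\C((t^{-1}))$.

For $v\in\{0,\infty\}$ consider the Bruhat--Tits tree of the completion at $v$. Its ends are the points of $\PP^1$ over that completion. Choose a base vertex $o_v$ such that no direction from $o_v$ contains more than $n/2$ roots of $F$. One finds it by moving in a direction with more than $n/2$ roots for as long as there is one.

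From now on an \emph{edge} is an edge of either tree. A root or a solution determines a ray from $o_v$ in each tree, and we say that it \emph{uses} the edges of these two rays. Let $\mu_e$ be the number of roots that use the edge $e$. Then $\mu_e\le n/2$, and $\mu_e$ does not increase along a ray. Let $(P|Q)$ be the number of edges used by both $P$ and $Q$. The \emph{height} of a solution $P$ is
\[
\tau_P=\frac1n\sum_\alpha(P|\alpha)=\frac1n\sum_{P\text{ uses }e}\mu_e .
\]

The next lemma is an exact form of the usual gap principle.

\begin{lemma}\label{gap}
There is a number $H\ge0$ such that
\begin{equation}\label{disc}
\deg D+\sum_e\mu_e(\mu_e-1)=n(n-1)H
\end{equation}
and, for any two distinct solutions $P$ and $Q$,
\begin{equation}\label{pair}
\deg[P,Q]+(P|Q)+H=\tau_P+\tau_Q .
\end{equation}
\end{lemma}
\begin{proof}
Let the matrix $g_v$ carry the standard vertex to $o_v$. Let $\|P\|_v$ be the maximum norm of $g_v^{-1}P$, let $\phi_v$ be the logarithm of the Gauss norm of $F\circ g_v$, and put $\delta_v=\log|\det g_v|_v$. With a subscript $v$ marking the contribution of one tree, we have
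\begin{align*}
\log|[P,Q]|_v&=\delta_v+\log\|P\|_v+\log\|Q\|_v-(P|Q)_v,\\
\log|F(P)|_v&=\phi_v+n\log\|P\|_v-\sum_\alpha(P|\alpha)_v,\\
\log|D|_v&=(2n-2)\phi_v-n(n-1)\delta_v-\sum_{\alpha\ne\beta}(\alpha|\beta)_v .
\end{align*}
Sum over $v$, use $\deg F(P)=0$, and put $H=\sum_v(2\phi_v/n-\delta_v)$. This gives \eqref{disc} and \eqref{pair}, and \eqref{disc} shows that $H\ge0$.
\end{proof}

\begin{lemma}\label{share}
Let $\mathfrak B$ be a set of solutions, and let $b_e$ be the number of its elements that use $e$. Then
\[
\sum_e\max(b_e-1,0)\le4\sum_{Q\in\mathfrak B}\tau_Q .
\]
\end{lemma}
\begin{proof}
Order $\mathfrak B$ by increasing height. The left side counts the pairs $(Q,e)$ such that $e$ is used by $Q$ and by an earlier element. For given $Q$, the edges of this kind in one tree form an initial segment of the ray of $Q$. A single earlier element $P$ uses this whole segment. By \eqref{pair} its length is at most $\tau_P+\tau_Q\le2\tau_Q$.
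\end{proof}

\section{A Bound for the Sum of the Heights}\label{Sum}

We need a variant of Arakelov's inequality. The Hodge-theoretic count in its proof is standard; compare Beauville \cite{Bea}.

\begin{lemma}\label{Ara}
Let $G\in R[x,y]$ be a form of degree $2g+2\ge6$, with discriminant $D_G\ne0$, that splits over both completions. Let $\nu$ be the number of edges that have exactly two roots of $G$ on one side. Then $\nu\le3\deg D_G$.
\end{lemma}
\begin{proof}
Replacing $t$ by $t^m$ multiplies both sides by $m$. So we may assume that the genus $g$ curve $w^2=G(x,y)$ has semistable reduction at $0$ and $\infty$. Let $f:X\to\PP^1$ be its relatively minimal regular model. If $p_g$ and $q$ are the geometric genus and the irregularity of $X$, then
\[
\chi:=\deg f_*\omega_{X/\PP^1}=p_g-q+g .
\]

We first bound $\chi$ from above. Let $\mathbb V=R^1f_*\Q$ on the smooth locus, let $j$ be the inclusion of that locus in $\PP^1$, and let $c_t$ be the codimension of the invariants of the local monodromy at $t$. The groups $H^0$ and $H^2$ of $j_*\mathbb V$ have dimension $2q$. The Euler characteristic formula therefore gives
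\[
\dim H^1(\PP^1,j_*\mathbb V)=\sum_tc_t-4g+4q .
\]
In the Leray spectral sequence, the rest of $H^2(X,\Q)$ is accounted for by an ample class and by components of fibres. So the left side is at least $2p_g$. At a semistable fibre $c_t$ is the toric rank of the Jacobian. The fixed part of the Jacobian has dimension $q$, so $c_0,c_\infty\le g-q$. Consequently
\[
2\chi\le\sum_tc_t-2g+2q\le\sum_{t\in\C^*}c_t .
\]
For $t\in\C^*$, add a small generic constant form to $G$. Near $t$, the perturbed family meets the discriminant hypersurface transversally in $\operatorname{ord}_tD_G$ points. The local monodromy at $t$ is thus a product of that many transvections, and $c_t\le\operatorname{ord}_tD_G$. Hence $2\chi\le\deg D_G$.

For the lower bound, suppose that exactly $l$ edges of one tree separate a pair of roots of $G$ from the others. They give a node of thickness $2l$ in the stable fibre. So the fibres at $0$ and $\infty$ have at least $2\nu$ nodes, counted with thickness. A generically smooth stable family with Hodge degree $\lambda$ and $\delta$ nodes satisfies $\delta\le(8+4/g)\lambda$, by Cornalba and Harris \cite{CH}. After a base change of degree $m$ that makes $f$ semistable, we have $\lambda\le m\chi$ and $\delta\ge2m\nu$. Therefore $2\nu\le10\chi\le5\deg D_G$.
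\end{proof}

\begin{lemma}\label{total}
Let $n\ge312$. The sum of the heights of any $M$ solutions, where $n\le M\le3n$, is at most $234\,nH$.
\end{lemma}
\begin{proof}
Choose $m\equiv n\pmod2$ with $n/13\le m\le n/12$. Our solutions can be covered by $39$ sets of $m$ solutions. So it is enough to show that for such a set $\mathfrak Q$, the sum $T$ of the heights is at most $6nH$.

Let $q_e$ be the number of elements of $\mathfrak Q$ that use $e$, so that $nT=\sum_e\mu_eq_e$. Non-negative integers $\mu,q$ satisfy $\mu q\le\mu(\mu-1)+q(q-1)$ unless $\mu=q=1$. We bound the number of edges with $\mu_e=q_e=1$ by Lemma \ref{Ara}, applied to
\[
G(x,y)=F(x,y)\prod_{Q\in\mathfrak Q}[(x,y),Q] .
\]
Since each $F(Q)$ is a unit, $\deg D_G=\deg D+\sum_{P\ne Q}\deg[P,Q]$, where the sum is over ordered pairs in $\mathfrak Q$. Also $\sum_eq_e(q_e-1)=\sum_{P\ne Q}(P|Q)$. By Lemma \ref{gap},
\begin{align*}
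nT&\le3\Bigl(\deg D+\sum_e\mu_e(\mu_e-1)\Bigr)+3\sum_{P\ne Q}\bigl(\deg[P,Q]+(P|Q)\bigr)\\
&\le3n^2H+6mT .
\end{align*}
As $6m\le n/2$, we get $T\le6nH$.
\end{proof}

\section{Layers of Solutions}\label{Lay}

We now prove Theorem \ref{laurent}. Put $n_0=3\cdot10^{16}$. No attempt is made to optimize the constants.

\subsection*{Large degree}
Let $n\ge n_0$ and $N\ge2n+n_0$.

Suppose first that $H=0$. By Lemma \ref{total} every height is zero. Lemma \ref{gap} then shows that $D$ and all the $[P,Q]$ are units, and that no two of the roots and solutions share an edge. Their cross-ratios are therefore algebraic functions of $t$ with no zeros or poles, and so they are constant.

It remains to rule out $H>0$. We keep exactly $2n+n_0\le3n$ of the solutions. Call an edge $e$ \emph{crowded} if more than $\mu_e$ of them use it. By Lemmas \ref{share} and \ref{total},
\begin{equation}\label{crowd}
\sum_{e\text{ crowded}}\mu_e\le1000\,nH .
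\end{equation}
Call $e$ \emph{heavy} if $\mu_e>n/200$, and \emph{light} otherwise. Write $\tau_P=\tau_P^{h}+\tau_P^{l}$ accordingly. We divide the solutions into three layers.

\emph{The first layer} consists of the solutions that use an edge which is not crowded. In one tree, consider the uncrowded edges that are not preceded by another uncrowded edge. Disjoint sets of roots use them, so at most $n$ solutions use them. There are two trees, so this layer has at most $2n$ elements. Every other solution uses only crowded edges.

\emph{The second layer} $\mathfrak B$ consists of the remaining solutions with $\tau_P^l\ge\tau_P/25$. Put $T=\sum_{P\in\mathfrak B}\tau_P$. By \eqref{crowd} and Lemma \ref{share},
\[
\frac T{25}\le\frac1n\sum_{e\text{ light}}\mu_eb_e\le1000H+\frac1{200}\sum_e\max(b_e-1,0)\le1000H+\frac T{50}.
\]
So $T\le50000H$. By \eqref{pair}, at most one solution has height less than $H/2$. Hence this layer has at most $10^5+1$ elements.

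\emph{The third layer} consists of all other solutions. They satisfy $\tau_P\le\frac{25}{24}\tau_P^h$. In each tree the heavy edges form a finite subtree, which is covered by at most $200$ paths starting at $o_v$. The heavy edges used by $P$ in that tree form an initial segment of one of these paths. By \eqref{crowd} its length $l$ is at most $2\cdot10^5H$. For each of the two trees, label $P$ by such a path and by the integer $\lfloor4l/H\rfloor$. There are at most $(200\cdot800001)^2$ labels.

Suppose that $P\ne Q$ have the same label. Let $E$ be the set of heavy edges that both use. At most $H/2$ heavy edges are used by just one of them. Since $\mu_e\le n/2$, equation \eqref{pair} gives
\[
\#E+H\le\tau_P+\tau_Q\le\frac{25}{24}\Bigl(\frac2n\sum_{e\in E}\mu_e+\frac H4\Bigr),
\]
that is,
\[
H\le\sum_{e\in E}\Bigl(\frac{25\mu_e}{12n}-1\Bigr)+\frac{25}{96}H .
\]
Each term of the sum is at most $1/24$, and it is negative if $\mu_e\le n/3$. By \eqref{disc}, at most $10H$ edges have $\mu_e>n/3$. We obtain $H\le\frac{65}{96}H$, which is false. So the labels are distinct.

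The three layers have at most $2n+10^5+1+(200\cdot800001)^2<2n+n_0$ elements. This is the required contradiction.

\subsection*{Bounded degree}
For $n<n_0$, any bound that depends only on $n$ is enough. We use a theorem of Evertse \cite{Ev86}. Let $\Sigma$ be a set of $s$ places of a function field of one variable over $\C$, and let $a,b$ be nonzero elements of the field. Then $au+bw=1$ has at most $2\cdot7^{2s}$ solutions in $\Sigma$-units $u,w$ with $au/bw$ nonconstant.

Moving $P_1$ to $(1,0)$ and dividing by a unit, we may assume that $F$ is monic. Let $\Sigma$ be the set of places of its splitting field above $0$ and $\infty$, so that $s\le2\,n!$. For a solution $P=(x,y)$, the numbers $x-\alpha_iy$ are $\Sigma$-units. The coordinate $z$ that sends three roots $\alpha_1,\alpha_2,\alpha_3$ to $0,1,\infty$ satisfies
\[
z(P)=\frac{\alpha_2-\alpha_3}{\alpha_2-\alpha_1}\cdot\frac{x-\alpha_1y}{x-\alpha_3y},\qquad
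1-z(P)=\frac{\alpha_3-\alpha_1}{\alpha_2-\alpha_1}\cdot\frac{x-\alpha_2y}{x-\alpha_3y}.
\]
So if $N\ge2\binom n3 7^{4\,n!}+3$, there are three solutions that have constant cross-ratio with every triple of roots.

The coordinate $z$ then takes constant values at these three solutions and at all the roots. It follows that $z$ is defined over $\C(t)$, and that the roots lie in $R$. Comparing any solution $P$ with one of the three, we see that $z(P)$ and $1-z(P)$ are both units of $R$. Hence $z(P)$ is constant. This completes the proof of Theorem \ref{laurent}. \qed

\section{Logarithmic Differential Forms}\label{Log}

We turn to Proposition \ref{red}. Among the families of positive dimension that are not of log general type, choose $Z$ of least dimension. Throughout this section and the next we suppose that $\dim Z\ge2$, and we derive a contradiction.

A divisorial valuation of $L/\C$ is called \emph{finite} if it is non-negative on $A$. On a model $(X,B)$ of $Z$, every prime divisor not contained in $B$ gives a finite valuation.

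Let $X\to Y$ be a surjective morphism with connected fibres, where $0<\dim Y<\dim X$. A general fibre, with the restriction of $B$, is a model of a smaller family. By the choice of $Z$,
\begin{equation}\label{big}
K_X+B\ \text{ is big on the generic fibre of }X\to Y .
\end{equation}
If $0<\kappa(K_X+B)<\dim X$, then the Iitaka fibration \cite{Iit} contradicts \eqref{big}. Therefore
\begin{equation}\label{kappa}
\kappa(K_X+B)\le0 .
\end{equation}

We will use two further results.

\begin{prop}[Kov\'acs and Patakfalvi {\cite[Theorem 1.2]{KP}}]\label{KP}
Let $f:X'\to Y$ be a surjective morphism of smooth projective varieties with connected fibres. Let $B'$ and $B_Y$ be reduced simple normal crossing divisors on $X'$ and $Y$, with $f^{-1}(B_Y)\subset B'$. If $K_{X'}+B'$ is big on the generic fibre, then
\[
\kappa(K_{X'}+B')\ge\dim X'-\dim Y+\kappa(K_Y+B_Y).
\]
\end{prop}

\begin{prop}[Gross, Hacking and Keel]\label{GHK}
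On a smooth projective rational surface, the complement of a singular nodal anticanonical curve contains an open subset isomorphic to $\Gm^2$.
\end{prop}

This is the open torus of the toric model provided by \cite[Proposition 1.3]{GHK}.

\begin{lemma}\label{noform}
Let $r\in\{1,2\}$ and $u_1,\dots,u_r\in L^*$. If the form $\omega=d\log u_1\wedge\dots\wedge d\log u_r$ has no pole at any finite valuation, then $\omega=0$.
\end{lemma}
\begin{proof}
Suppose that $\omega\ne0$. Note that $\omega$ has at most logarithmic poles on every smooth variety on which the $u_i$ are rational functions.

\emph{Case 1: $\dim Z>r$.} Let $Y$ be a smooth projective variety whose function field is the algebraic closure of $\C(u_1,\dots,u_r)$ in $L$. Then $\dim Y=r$, and $\omega$ is a form of top degree on $Y$. Choose a model $(X,B)$ that maps to $Y$.

Now blow up $Y$ so as to flatten this map, and resolve singularities \cite[Lemma 7.3]{Vie}. We obtain a birational morphism $\sigma:X'\to X$ and a morphism $f:X'\to Y$ such that every prime divisor of $X'$ whose image has codimension at least two in $Y$ is $\sigma$-exceptional. Flatness survives further blowing up of $Y$. So we may assume that the polar divisor $B_Y$ of $\omega$ has simple normal crossings. We may assume the same of the union $B'$ of $\sigma^{-1}(B)$ with all the $\sigma$-exceptional divisors.

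The form $\omega$ has a nonzero residue along any divisor of $X'$ that dominates a component of $B_Y$. Such a divisor is not finite, so it lies in $\sigma^{-1}(B)$. Hence $f^{-1}(B_Y)\subset B'$. Also $\kappa(K_Y+B_Y)\ge0$, because $\omega$ is a section. By \eqref{big} and Proposition \ref{KP}, we have $\kappa(K_{X'}+B')\ge1$. Since $\sigma_*B'=B$, this contradicts \eqref{kappa}.

\emph{Case 2: $\dim Z=r=2$.} Now $\omega$ is a section of $K_X+B$, so $\kappa(K_X+B)=0$. The minimal model program and abundance for log surfaces \cite{Fuj} give a birational morphism from $X$ to a normal $\Q$-factorial surface $X_1$ with $K_{X_1}+B_1\sim_{\Q}0$, where $B_1$ is the pushforward of $B$. The effective divisor $\operatorname{div}\omega+B_1$ is therefore zero. By normality, the functions in $A$ are regular on $X_1\setminus B_1$.

Let $\sigma:X_2\to X_1$ be the minimal resolution. On $X_2$, the divisor $B_2=-\operatorname{div}\omega$ is the sum of $\sigma^*B_1$ and an effective divisor. So $B_2$ is an anticanonical curve, and the functions in $A$ are regular on $X_2\setminus B_2$. Since $\omega$ has at most simple poles on every blow-up, $B_2$ is reduced and nodal.

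The curve $B_2$ is singular. Indeed, if it were smooth, its components would be the only divisorial valuations at which $\omega$ has a pole. But $\omega$ has a pole above each of the infinitely many toric divisorial valuations of $\C(u_1,u_2)$.

By adjunction, $B_2$ thus contains a cycle of rational curves, possibly a single nodal curve. The surface $X_2$ is birationally ruled, as $-K_{X_2}$ is effective and nonzero. A cycle of rational curves cannot lie in a fibre of a ruling, so $X_2$ is rational.

Proposition \ref{GHK} now gives a birational morphism $\Gm^2\to Z$. The closure of the image of a general curve $\Gm\times\{c\}$ is a family of dimension one that is not of log general type. This contradicts the choice of $Z$.
\end{proof}

\section{Triples of Solutions}\label{Tri}

For distinct $i,j,k$ put $\theta_{ij}=d\log\Delta_{ij}$ and
\[
\omega_{ijk}=\theta_{ij}\wedge\theta_{jk}+\theta_{jk}\wedge\theta_{ki}+\theta_{ki}\wedge\theta_{ij}
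=d\log\frac{\Delta_{ij}}{\Delta_{jk}}\wedge d\log\frac{\Delta_{jk}}{\Delta_{ki}} .
\]
This expression is familiar from Penner's formula for the Weil--Petersson form \cite{Pen}. Up to sign it is symmetric in $i,j,k$. The equations $F(P_i)=1$ remove its poles.

\begin{lemma}\label{vanish}
All the forms $\omega_{ijk}$ vanish on $Z$.
\end{lemma}
\begin{proof}
By Lemma \ref{noform}, it is enough to show that the residue at each finite valuation $v$ is zero. Apply Lemma \ref{model} to the valuation ring. If the three determinants have the same valuation, there is no pole.

Otherwise, let $v(\Delta_{ij})=m\ge1$ be the largest of the three. By \eqref{cong} we have $\Delta_{ik}\equiv\lambda\Delta_{jk}\pmod{\varpi^m}$, with $\lambda$ a unit. So $\Delta_{ik}$ and $\Delta_{jk}$ have the same valuation, which is less than $m$, and their ratio reduces to an $n$th root of unity. The residue of $\omega_{ijk}$ is a multiple of the logarithmic differential of this reduction. Hence it is zero.
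\end{proof}

\begin{lemma}\label{line}
There is a nonzero linear form $\ell$ over $L$ with $\ell(P_i)\in\C$ for all $i$.
\end{lemma}
\begin{proof}
Let $W=\{c\in L^N:\sum c_iP_i=0\}$. For $c\in W$ define a linear map
\[
\Psi_c:(L^2)^\vee\to\Omega_{L/\C},\qquad\Psi_c(\ell)=\sum_ic_i\,d\bigl(\ell(P_i)\bigr).
\]
It is $L$-linear in $\ell$ because $\sum c_iP_i=0$. Let $c_{ijk}\in W$ be the relation
\begin{equation}\label{rel}
\Delta_{jk}P_i+\Delta_{ki}P_j+\Delta_{ij}P_k=0 .
\end{equation}
Applying $\ell$ to \eqref{rel} and differentiating, we find
\[
-\Psi_{c_{ijk}}(\ell)=\ell(P_i)\Delta_{jk}\theta_{jk}+\ell(P_j)\Delta_{ki}\theta_{ki}+\ell(P_k)\Delta_{ij}\theta_{ij}.
\]
As $\ell$ varies, the three coefficients run over all triples with sum zero. So the image of $\Psi_{c_{ijk}}$ is spanned by the differences of $\theta_{ij},\theta_{jk},\theta_{ki}$. By Lemma \ref{gen}, these images together span $\Omega_{L/\C}$. By Lemma \ref{vanish}, each has dimension at most one.

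We claim that every $\Psi_c$ has rank at most one. The map $c\mapsto\bigwedge^2\Psi_c$ is quadratic. The relations supported on four given indices form a plane, and the map vanishes on four distinct lines of that plane. So it vanishes on the whole plane. Any two elements of the basis $c_{123},\dots,c_{12N}$ of $W$ lie in such a plane, and the claim follows.

In a linear space of maps of rank at most one, either all images lie in one line, or the maps have a common kernel of codimension one. The first case is impossible, since $\dim\Omega_{L/\C}\ge2$. So some $\ell\ne0$ is killed by every $\Psi_c$.

Complete $\ell$ to a basis $\ell',\ell$, and put $u_i=\ell'(P_i)$ and $w_i=\ell(P_i)$. Since $\sum c_i\,dw_i=0$ for all $c\in W$, there are $1$-forms $\xi,\eta$ with
\[
dw_i=u_i\xi+w_i\eta\qquad(1\le i\le N).
\]
Take the exterior derivative, multiply by $c_i$ and sum. This gives $\Psi_c(\ell')\wedge\xi=0$ for all $c\in W$. The forms $\Psi_c(\ell')$ span a space of dimension at least two, so $\xi=0$. Thus all the nonzero $w_i$ have logarithmic differential $\eta$, and their ratios are constant. It remains to divide $\ell$ by one of them.
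\end{proof}

\begin{proof}[Proof of Proposition \ref{red}]
Put $\gamma_i=\ell(P_i)\in\C$, and call $\gamma_i^n$ the \emph{colour} of $i$. At most one index has colour zero. If $i$ has colour $\gamma\ne0$, then $P_i$ is a zero of the nonzero form $\gamma F-\ell^n$. So at most $n$ indices have colour $\gamma$. Since $N\ge n+2$, at least two nonzero colours occur.

Let $v$ be a finite valuation, and apply Lemma \ref{model} to its valuation ring. Choose $m$ so that $\varpi^m\ell$ has integral coefficients, not both divisible by $\varpi$. Its values $\varpi^m\gamma_i$ are integral, so $m\ge0$. Using $\varpi^m\ell$ as a coordinate, we see that $\varpi^m$ divides every $\Delta_{ij}$. If $\varpi^{m+1}$ divides $\Delta_{ij}$, then \eqref{cong} gives $\gamma_i\equiv\lambda\gamma_j\pmod\varpi$, and so $i$ and $j$ have the same colour. Thus $v(\Delta_{ij})=m$ whenever the colours of $i$ and $j$ differ.

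The ratio of two determinants of this kind is therefore a unit at every finite valuation. By Lemma \ref{noform} with $r=1$, it is constant. So these determinants span a single line over $\C$.

If $i\neq j$ have the same colour, choose $k$ of a different, nonzero colour. By \eqref{rel},
\[
\gamma_i\Delta_{jk}+\gamma_j\Delta_{ki}+\gamma_k\Delta_{ij}=0,
\]
so $\Delta_{ij}$ lies on the same line. All ratios of determinants are thus constant, and Lemma \ref{gen} gives $L=\C$. This contradicts $\dim Z\ge2$. Hence $\dim Z=1$.
\end{proof}

\end{document}
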